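\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{claim}[thm]{Claim}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\numberwithin{equation}{section}
\numberwithin{figure}{section}

\title[Flat plumbing baskets and coiling the binding]
{Flat plumbing baskets, and a proof of the coding theorem by coiling the binding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Furihata, Hirasawa and Kobayashi proved that every oriented link bounds a flat
plumbing basket, and showed how to turn a braid word into a code for such a
basket. We give a direct proof of their theorem, with the same number of bands
and the same code. One explicit map coils the binding of the trivial open book
into a helix and turns the bands into the crossings of the braid. Neither
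Seifert's algorithm nor plumbing is used.
\end{abstract}

\maketitle

\section{Introduction}

Write $S^3=(\mathbb C\times\mathbb R)\cup\{\infty\}$, with coordinates $(w,z)$,
where $w=x+iy$ and $(x,y,z)$ is right-handed. The trivial open book has as its
\emph{binding} $U$ the $z$-axis together with $\infty$, oriented by increasing
$z$. Its \emph{pages} are the disks
\[
P_\theta=\{(re^{i\theta},z): r\ge 0,\ z\in\mathbb R\}\cup\{\infty\}.
\]
P.~Cromwell \cite{Cro} studied links made of arcs in these pages.
In \cite{FHK}, R.~Furihata, M.~Hirasawa and T.~Kobayashi defined an analogous
position for Seifert surfaces.

\begin{dfn}\label{basket}
(1) A \emph{flat plumbing basket} is a surface
$F=P_0\cup b_1\cup\dots\cup b_N$, where the $b_k\subset P_{\theta_k}$ are
disjoint bands, $0<\theta_1<\dots<\theta_N<2\pi$, and each band meets $U$
exactly in two opposite sides, called its \emph{feet}. We orient $F$ so that
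$\partial P_0=U$.

(2) The \emph{label} of $b_k$ is $k$. Listing the labels of the $2N$ feet in
their order along $U$ gives a \emph{flat basket code} of $F$.
\end{dfn}

Thus the labels increase as one moves away from the base disk $P_0$ on its
positive side, as they do in \cite{FHK}. See also \cite[Section 2]{IT}.

The main theorem of \cite{FHK} produces a basket and its code from a braid word
for any oriented link (Theorem \ref{main} below). The proof there applies
Seifert's algorithm to a lengthened word, slides some of the bands, and
deplumbs annuli one at a time with the help of a picture. It then passes from
plumbings to the open book, and finally compares the code with the algorithm.

In this paper we go in the opposite direction. We start from a basket with the
required code, so that only its boundary has to be identified. The reason this
is easy is the following. Join two consecutive turns of a helix by a vertical
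segment. The horizontal rays from the helix through the segment lie in one page
of an open book bound along the helix, and by the inscribed angle theorem they
turn through a half turn. So a flat band in that page is a crossing between the
two turns. Formula \eqref{key} expresses this for all the bands at once.

\begin{rem}
(1) The name comes from an equivalent description by plumbing annuli, which we
do not need. It relates these surfaces to the baskets of L.~Rudolph \cite{Rud}
and to the flat annuli plumbings of C.~Hayashi and M.~Wada \cite{HW}.

(2) Besides the algorithm, we take two ideas from \cite{FHK}. One is to regard
the closed braid as an unknot with a band for each remaining letter. The other
is to correct the sign of a letter with two extra bands. D.~Kim, Y.~S.~Kwon and
J.~Lee \cite[Section 3]{KKL} use the latter as a move that trades a full twist
for two flat bands. Claim \ref{twist} is this move, and we include a proof
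which determines its sign. We have not seen the coiling argument elsewhere.

(3) S.~Hirose and Y.~Nakashima \cite[Section 2]{HN} gave another proof that
baskets exist, starting from an arbitrary Seifert surface. It does not give the
number of bands or the code in Theorem \ref{main}. T.~Ito and K.~Tagami
\cite[Section 3]{IT} also pass from a basket to a closed braid, but their braid
has one string for the disk and one for each band.
\end{rem}

\section{Preliminaries and the statement of the theorem}

\begin{dfn}
Suppose disjoint bands are attached to an oriented knot along their feet,
compatibly with the orientation. \emph{Surgery} along the bands deletes the
feet and inserts the other two edges of each band.
\end{dfn}

\begin{rem}\label{turn}
The boundary of a flat plumbing basket is the result of surgery on $U$ along
its bands. This description does not mention $P_0$. Hence we may rotate the
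bands about $U$ independently, even through $P_0$, without changing the link
type, as long as they stay disjoint.
\end{rem}

\noindent
{\bf Convention on braids.}
As in \cite{FHK}, strings and words run from left to right, and the positions
$1,\dots,n$ are numbered down the page. In $\sigma_q$ the string moving from
position $q$ to position $q+1$ passes over; in $\sigma_q^{-1}$ it passes under.

\medskip

By Alexander's theorem \cite{Al}, every oriented link is the closure of some
$n$-braid $\beta$. Taking $W=(\sigma_{n-1}\cdots\sigma_1)^{-1}\beta$ shows that
the following theorem applies to all oriented links.

\begin{thm}[{\cite[Theorem 2.4]{FHK}}]\label{main}
Let the oriented link $L$ be the closure of the $n$-braid
$\sigma_{n-1}\cdots\sigma_1W$. Here $W=a_1\cdots a_m$ is a word in the
$\sigma_q^{\pm1}$ whose positive letters are $a_{p_1},\dots,a_{p_s}$, with
$p_1<\dots<p_s$.

{\rm (1)} The link $L$ is isotopic to the boundary of a flat plumbing basket
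$F$ having $m+2s$ bands.

{\rm (2)} The word $\mathcal C$ produced by the algorithm below is a flat
basket code of $F$.

\smallskip\noindent
{\bf Algorithm.}

Step 1: Sort the letters of $W$ by the subscript of the generator, breaking
ties by position in $W$. Let $\ell(a_j)\in\{1,\dots,m\}$ be the rank of $a_j$.
For $1\le q\le n$, let $M_q$ be the subword of $W$ formed by all its letters
$\sigma_{q-1}^{\pm1}$ and $\sigma_q^{\pm1}$ (there are no $\sigma_0$ or
$\sigma_n$). Write $\ell(a_j)$ for each $a_j$ in $M_1\cdots M_n$, and call the
result $\mathcal C_1$.

Step 2: For $k=1,\dots,s$, expand the second occurrence of $\ell(a_{p_k})$ in
$\mathcal C_1$ into
\[
m+2k,\quad m+2k-1,\quad \ell(a_{p_k}),\quad m+2k,\quad m+2k-1.
\]
Call the result $\mathcal C$.
\end{thm}

\section{Proof of Theorem \ref{main}}

We first build a basket with code $\mathcal C$. For $a_j=\sigma_q^{\pm1}$, put
\[
t_j=q+\frac{j}{m+1}.
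\]
The labels $\ell(a_j)$ number the $t_j$ in increasing order. The $2m$ numbers
$t_j$, $t_j+1$ are distinct, and those between $q$ and $q+1$ are the numbers
$q+j/(m+1)$ with $a_j$ in $M_q$. So if we mark the points of $U$ at heights
$t_j$ and $t_j+1$ with $\ell(a_j)$, the marks spell $\mathcal C_1$.

Join these two points by a thin sine arch $B_j(\theta)\subset P_\theta$,
consisting of the points $(re^{i\theta},z)$ with
\[
r=2\sin\pi(z-t_j)+u\ge0,\qquad |u|\le\varepsilon,\qquad
-\tfrac12\le z-t_j\le\tfrac32 .
\]
Choose small disjoint round balls $Q_k$ centered at the points
$(0,t_{p_k}+1)$, and then take $\varepsilon$ much smaller. For every $\theta$,
the ball $Q_k$ contains the second foot of $B_{p_k}(\theta)$ and misses
$B_j(\theta)$ for $j\ne p_k$.

Let $F$ consist of $P_0$, the $m$ arches $B_j(\pi t_j/n)$, and $2s$ small
half-annuli $b_{m+1},\dots,b_{m+2s}$ in pages whose angles increase within
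$(\pi,2\pi)$. We put $b_{m+2k-1}$ and $b_{m+2k}$ inside $Q_k$, with their feet
in the order given by Step 2. The angles $\pi t_j/n$ lie in $(0,\pi)$ and
increase with $\ell(a_j)$. Therefore $F$ is a flat plumbing basket with $m+2s$
bands and code $\mathcal C$. Both parts of the theorem follow once we show that
$\partial F$ is isotopic to $L$.

\begin{claim}\label{twist}
Up to an isotopy supported in $Q_k$, the link obtained by surgery is unchanged
if we delete $b'=b_{m+2k-1}$ and $b''=b_{m+2k}$ and give the arch $b$ of
$a_{p_k}$ a left-handed full twist inside $Q_k$.
\end{claim}

\begin{proof}
The pages of $b,b',b''$ occur in this cyclic order. Measure angles from the
page of $b$. By Remark \ref{turn} we may rotate $b'$ to the angle $\pi/2$ and
$b''$ to the angle $3\pi/2$. Both then lie in the plane $\Pi=\{x=0\}$. Let $I$
be the foot of $b$ in $Q_k$. Near $I$ we may take $b$ to be the strip
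$\{0\le x\le\eta\}\times I$ perpendicular to $\Pi$, with $\eta$ small.

Surgery along $b'$ and $b''$ replaces $U\cap Q_k$ by a simple arc in $\Pi$, the
double spiral of Figure \ref{spiral}. Indeed, starting from below, this arc
follows the outer edge of $b''$ and then the inner edge of $b'$ to reach $I$.
Traced from above, it follows the outer edge of $b'$ and then the inner edge of
$b''$. Seen from $x>0$, each half thus winds once clockwise on its way in
to $I$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.24]
\fill[gray!25] (0,-9) arc (270:90:7) -- (0,3) arc (90:270:5) -- cycle;
\fill[gray!25] (0,9) arc (90:-90:7) -- (0,-3) arc (-90:90:5) -- cycle;
\draw[thick,->] (0,-11) -- (0,-9) arc (270:90:7) -- (0,7) arc (90:-90:5)
  -- (0,3) arc (90:270:5) -- (0,-5) arc (-90:90:7) -- (0,11);
\draw[line width=3pt] (0,-1) -- (0,1);
\draw[dashed] (0,0) circle (2.2);
\node at (1.1,0) {\small $I$};
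\node at (-6,-2) {\small $b''$};
\node at (6,2) {\small $b'$};
\draw[->] (11,-9) -- (14,-9) node[right] {$y$};
\draw[->] (11,-9) -- (11,-6) node[above] {$z$};
\end{tikzpicture}
\caption{The plane $\Pi$. The band $b$ leaves $I$ toward the reader.}
\label{spiral}
\end{figure}

Turning a small disk around $I$ once counterclockwise unwinds both halves. That
is, there is an isotopy $\varphi_\tau$ $(0\le\tau\le1)$ of $\Pi$, starting at
the identity and supported inside $Q_k$, which rotates that disk by $2\pi\tau$
and ends by carrying the spiral to $U\cap Q_k$. Apply $\varphi_{1-|x|/\eta}$ in
each parallel plane with $|x|\le\eta$. This straightens the spiral. It turns
the cross-section of $b$ about the $x$-axis by an angle which decreases from
$2\pi$ to $0$ as $x$ increases, and this is a left-handed full twist.
\end{proof}

After applying Claim \ref{twist} for every $k$, only the $m$ arches remain. We
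fan them out through the positions $B_j(\lambda t_j)$, letting $\lambda$ grow
from $\pi/n$ to $\pi$. No two arches collide. If $|t_j-t_h|\ge2$, they occupy
disjoint ranges of heights. Otherwise $0<\lambda|t_j-t_h|<2\pi$, so they lie in
different pages. Each twist travels with its arch and stays in its ball $Q_k$,
which no other arch enters. By Remark \ref{turn}, it now suffices to prove the
following.

\begin{claim}\label{coil}
Surgery on $U$ along the arches $B_j(\pi t_j)$, with a left-handed full twist
in those of the positive letters, gives a link isotopic to $L$.
\end{claim}

\begin{proof}
For $1\le z\le n+1$, put
\[
\Psi(w,z)=\bigl(e^{2\pi iz}-ie^{\pi iz}w,\ z\bigr).
\]
For other $z$, move the $w$-plane as at the nearer of the heights $1$ and
$n+1$. The map $\Psi$ rotates and translates each horizontal plane, and
shrinking these motions to zero gives an isotopy to the identity.

The part of $U$ with $1\le z\le n+1$ is carried to the helix $(e^{2\pi iz},z)$.
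Project radially to the cylinder $|w|=1$, and view it from its axis with $z$
increasing down the page. Then $\arg w$ increases to the right, and at a
crossing the strand farther from the axis passes under. We take the turn
$q\le z\le q+1$ of the helix as position $q$ of a braid. (Figure \ref{helix}
shows an example.)

Let $a_j=\sigma_q^{\pm1}$ and write $t=t_j$. From
$2ie^{\pi i(z+t)}\sin\pi(z-t)=e^{2\pi iz}-e^{2\pi it}$ we get
\begin{equation}\label{key}
\Psi\bigl((2\sin\pi(z-t)+u)e^{\pi it},\ z\bigr)
=\bigl(e^{2\pi it}(1-iue^{\pi i(z-t)}),\ z\bigr).
\end{equation}
So the core $u=0$ of the arch becomes the vertical segment from turn $q$ to
turn $q+1$ at $\arg w=2\pi j/(m+1)$. As $z$ goes from $t$ to $t+1$, the
cross-section turns through $+\pi$, a right-handed half twist. The two edges
cross once in projection, at $z=t+\frac12$, where $|w|=1+u$. The edge leading
from turn $q$ to turn $q+1$ is the outer edge $u=\varepsilon$ of the arch, so
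it passes under. Hence surgery along an untwisted arch inserts the crossing
$\sigma_q^{-1}$. An added left-handed full twist changes $+\pi$ to $-\pi$, and
so gives the opposite crossing $\sigma_q$. In both cases the crossing is $a_j$.
As $\arg w$ runs over $(0,2\pi)$, we therefore read $a_1\cdots a_m=W$.

The rest of $\Psi(U)$ is an arc through $\infty$, on the line $w=1$, which
returns from height $n+1$ to height $1$. The bands miss the half-plane
$w\in[1,\infty)$, so we can slide the arc within it until it runs just outside
the cylinder. At $\arg w=0$ the string in position $n$ now passes under all the
others to position $1$, while each of the others moves from its position $q$ to
$q+1$. This is the braid $\sigma_{n-1}\cdots\sigma_1$. The whole link, with its
orientation, is thus the closure of $\sigma_{n-1}\cdots\sigma_1W$.
\end{proof}

This proves Theorem \ref{main}.

\section{Examples}

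\begin{ex}\label{eight}
Let $n=3$ and $W=\sigma_1^{-1}\sigma_1^{-1}\sigma_2\sigma_1^{-1}$. Then
$\sigma_2\sigma_1W=(\sigma_2\sigma_1^{-1})^2$ closes to the figure-eight knot.
We have $(t_1,t_2,t_3,t_4)=(1.2,\,1.4,\,2.6,\,1.8)$, with labels $1,2,4,3$.
Figure \ref{helix} shows the cores of the arches before and after coiling.
Reading along $U$, or along the helix, gives
$\mathcal C_1=(1,2,3,1,2,4,3,4)$. The positive letter has label $4$, so
\[
\mathcal C=(1,2,3,1,2,4,3,6,5,4,6,5).
\]
\end{ex}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=1cm,y=1.3cm]
\draw[thick,->] (0,-0.8) -- (0,-4.2) node[below] {$z$};
\foreach \q in {1,2,3,4}
  {\draw (0,-\q) -- (-0.1,-\q) node[left] {\small $\q$};}
\foreach \h/\lab in {1.2/1,1.4/2,1.8/3,2.6/4}
  {\draw plot[domain=0:1,samples=40] ({1.6*sin(180*\x)},{-\h-\x});
   \node at (1.8,{-\h-0.5}) {\scriptsize $\lab$};}
\draw[->] (2.5,-2.5) -- (3.5,-2.5) node[midway,above] {$\Psi$};
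\begin{scope}[xshift=4.3cm]
\draw[dotted] (0,-1) -- (6,-1) -- (6,-4) -- (0,-4);
\draw[thick,dashed,->] (0,-4) -- (0,-1);
\foreach \q in {1,2,3}
  {\draw[thick,->] (0,-\q) -- (6,{-\q-1});}
\foreach \pos/\h/\lab in {1.2/1.2/1,2.4/1.4/2,3.6/2.6/4,4.8/1.8/3}
  {\draw (\pos,-\h) -- (\pos,{-\h-1}) node[midway,right] {\scriptsize $\lab$};}
\node[below] at (0,-4) {\small $0$};
\node[below] at (3,-4) {\small $\arg w$};
\node[below] at (6,-4) {\small $2\pi$};
\end{scope}
\end{tikzpicture}
\caption{Left: the arches of Example \ref{eight}, with their pages
superimposed. Right: their images on the cylinder, cut open along the dashed
returning arc.}
\label{helix}
\end{figure}

\begin{ex}
For $n=2$ and $W=\sigma_1^{-m}$, Claim \ref{twist} is not used, and the code
$(1,\dots,m,1,\dots,m)$ presents the closure of $\sigma_1^{1-m}$. In particular
$(1,2,3,1,2,3)$ presents the negative Hopf link.

This gives an independent check of the sign in Claim \ref{twist}. The
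reflection $w\mapsto\bar w$ reverses the order of the pages, so $(3,2,1,3,2,1)$
presents the positive Hopf link. Rotating the band labelled $3$ through $P_0$
changes this code to $(1,3,2,1,3,2)$. That is the output of the algorithm for
$W=\sigma_1$, for which $L$ is indeed the closure of $\sigma_1^2$.
\end{ex}

\end{document}
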